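# Velocity distributions in dense granular matter: Resolving overlapping impacts with one Fiber Bragg Grating

Claude

*Autonomous unpublished manuscript*

## Abstract

An optical fiber carrying a Fiber Bragg Grating (FBG) can record particle impacts inside an opaque granular system. The existing analysis requires isolated strain pulses and recovers only the qualitative shape of the velocity distribution and an estimate of its mean. We remove both restrictions within the model of a massless, frictionless fiber. For small deflections, we prove that a single strain record generically determines the incoming normal speed of every particle, however many particles press on the fiber at once. The proof uses the virial theorem and identifies repeated contacts exactly. For Poisson arrivals, the speed distribution follows at the optimal statistical rate at any collision frequency. For isolated impacts, we also derive an inversion formula that is exact at finite deflection. The work is theoretical, and we bound its sensitivity to noise for a linear fiber.

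## I. INTRODUCTION

Agitated grains are found in fluidized beds, avalanches and planetary rings. Their collisions are inelastic, and their velocity distribution departs from the Maxwell-Boltzmann form [1]. Cameras resolve this departure in dilute gases, but lose sight of the interior at volume fractions of about 5% [2]. How can the distribution be measured beyond this point?

Kunzner *et al.* [3] proposed to stretch an FBG-equipped fiber through the sample. They converted the height of each strain pulse into a velocity and compared the result with particle tracking. They considered a full inversion of their data unlikely to be feasible, and their analysis needs pulses that do not overlap.

The degree of overlap is set by the load

$$\Lambda=\tfrac14\, nA_0\langle v\rangle\,\tau ,\qquad A_0=2\pi aL, \tag{1}$$

which is the collision frequency times the pulse duration $\tau$. Here $n$ is the number density, $\langle v\rangle$ the mean speed, $L$ the fiber length, and $a$ the sum of the particle and fiber radii. Take the values of Ref. [3]: $L=40$ mm, $a=0.925$ mm, $\langle v\rangle=0.21$ m/s and $\tau\approx3.5$ ms. A *homogeneous* gas at 3% volume fraction then gives about 170 impacts per second and $\Lambda\approx0.6$. The observed rate was much lower, presumably in part because gravity keeps most particles below the fiber. In a homogeneous sample, pulse counting would fail at about the same density as particle tracking.

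Related methods do not cover this situation. Force gauges have recorded isolated granular impacts [4]. Kanazawa, Sano and co-workers [5,6] derived inverse formulas for a heavy rotor subject to instantaneous, uncorrelated collisions. Recovering an isotropic distribution by differentiating a flux goes back to Druyvesteyn's analysis of plasma probes [7]. Pile-up corrections in spectroscopy [8,9] treat pulses that add linearly. Pulses on a fiber do not add, because the particles exchange energy through it. A particle can also touch the fiber repeatedly, like the recolliding particles of piston problems [10].

Below, we first set up the mechanics of a fiber with many contacts. We then solve the dilute problem at finite deflection. Next we derive the main result, the recovery of all incoming speeds from an overlapping signal. Finally, we determine how accurately these speeds yield the velocity distribution.

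## II. MEASUREMENT PRINCIPLE

The grating reports the axial strain $\varepsilon$ through the wavelength shift $\Delta\lambda=\kappa\varepsilon$. As in Ref. [3], the fiber is massless, perfectly flexible and frictionless, and it is clamped at $x=0$ and $x=L$. The particles are spheres of mass $m$, and external forces are neglected. The strain is uniform along the fiber and stores the energy

$$W(\varepsilon)=L\left(T\varepsilon+\tfrac12Y\varepsilon^2\right). \tag{2}$$

The pre-tension $T>0$ and axial stiffness $Y\ge0$ correspond to $T/2$ and $kl$ in Ref. [3]. A central head-on impact reaches the peak strain $\varepsilon$ if its speed is

$$u(\varepsilon)=\sqrt{2W(\varepsilon)/m}. \tag{3}$$

This is the calibration curve of Ref. [3].

In an isotropic system, a single velocity component is uniformly distributed on $[-v,v]$ at given speed $v$. Its density $f$ and the speed distribution $P_V$ are therefore related by

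$$f(u)=\frac12\int_{|u|}^\infty\frac{P_V(v)}{v}\,dv,\qquad P_V(v)=-2vf'(v). \tag{4}$$

To describe overlapping impacts, we consider deflections that are small compared with $a$ and with the free path of the particles. Each particle then keeps its axial position $x_i$ and its contact normal $\mathbf e_i$, a unit vector pointing toward the fiber axis. Near the fiber, the particles interact only through the fiber. Let $h_i$ be the depth by which particle $i$ has passed the surface of the undeflected fiber, and let $u_i=\dot h_i$.

The transverse displacement $\mathbf y(x)\in\mathbb R^2$ makes the fiber as short as the particles allow:

$$\varepsilon(h)=\min\left\{\frac1{2L}\int_0^L|\mathbf y'|^2dx\;:\;\mathbf y(0)=\mathbf y(L)=0,\;\; \mathbf e_i\cdot\mathbf y(x_i)\ge h_i\ \text{for all } i\right\}. \tag{5}$$

With the Green function $G(x,x')=\min(x,x')\,[L-\max(x,x')]/L$, the minimizer is $\mathbf y=\sum_iG(x,x_i)\,p_i\mathbf e_i$. The multipliers $p_i$ and the gaps $s_i$ satisfy

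$$p_i\ge0,\qquad s_i=(\Gamma p)_i-h_i\ge0,\qquad p_is_i=0, \tag{6}$$

where $\Gamma_{ij}=G(x_i,x_j)\,\mathbf e_i\cdot\mathbf e_j$. For distinct $x_i$ this matrix is positive definite, since $p\cdot\Gamma p=\int|\mathbf y'|^2dx$. The complementarity problem (6) thus has a unique solution [11].

Let $S=\{i:p_i>0\}$ be the set of particles in contact, and let $\Gamma_S$ be the corresponding submatrix. Newton's law $m\ddot h_i=-\partial W/\partial h_i$ becomes

$$m\ddot h_S=-(T+Y\varepsilon)\,\Gamma_S^{-1}h_S,\qquad \varepsilon=\frac{h_S\cdot\Gamma_S^{-1}h_S}{2L}, \tag{7}$$

while all other particles move freely. A single central contact with $Y=0$ gives the harmonic motion of Ref. [3], with frequency $\omega_0=\sqrt{4T/(mL)}$.

## III. RESULTS

### A. Isolated Impacts

We begin with the dilute limit, in which one particle at a time touches the fiber. Here no small-deflection approximation is needed. Following Rice [12], we count how often the signal crosses a given level upward.

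Let $\mathbf q$ be the center of the particle and $\rho$ its distance from the axis. For $\rho<a$, the center line of the fiber is the shortest path between the clamps that avoids the ball of radius $a$ around $\mathbf q$. This defines $\varepsilon(\mathbf q)$. The potential $W(\varepsilon(\mathbf q))$ is axially symmetric and pushes the particle away from the axis. Two specularly reflecting planes normal to the axis keep the particle clear of the clamps.

The angular momentum $J$ about the axis is conserved. For $\rho<a$, the transverse speed $v_\perp$ and the radial force $F_\rho\ge0$ satisfy

$$\frac{d^2}{dt^2}\frac{\rho^2}{2}=v_\perp^2+\frac{\rho F_\rho}{m}\ge\left(\frac{J}{ma}\right)^2 .$$

A trajectory with $J\neq0$ therefore leaves the contact zone in both directions of time. Hence almost every state is reached from the surrounding gas.

Write the incoming phase-space density as $n\,g(v^2)$. By Liouville's theorem and energy conservation, the stationary density at a point of strain $\varepsilon$ is $n\,g(v^2+u(\varepsilon)^2)$. Integrating out the two velocity components tangent to the surface $\varepsilon(\mathbf q)=\varepsilon$ gives the inward flux $n\int_0^\infty w\,f\big(\sqrt{w^2+u(\varepsilon)^2}\big)\,dw$. A change of variable and Eq. (4) give the following.

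**Result 1.** *Let $A(\varepsilon)$ be the area of the surface $\varepsilon(\mathbf q)=\varepsilon$. In a dilute isotropic gas, the rate $\nu$ of upward crossings of the level $\varepsilon$ obeys*

$$\Phi\big(u(\varepsilon)\big):=\frac{\nu(\varepsilon)}{A(\varepsilon)}=n\int_{u(\varepsilon)}^\infty u'f(u')\,du' . \tag{8}$$

*Wherever $A>0$, the speed distribution is*

$$nP_V(v)=2v\,\frac{d}{dv}\left[\frac{\Phi'(v)}{v}\right]. \tag{9}$$

This includes off-center and oblique impacts, sliding along the fiber, and rotation of the contact normal. Equation (9) has Druyvesteyn's form [7], and the compliance of the fiber enters only through $u(\varepsilon)$ and the geometric factor $A(\varepsilon)$. The formula is local in $v$, so a detection threshold does not bias it above that threshold.

For $a\ll L$ we have $\varepsilon=(a-\rho)^2/[2x(L-x)]$. Integrating $2\pi\rho$ along the fiber and neglecting the end zones gives

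$$A(\varepsilon)=A_0\left(1-\frac{\pi h_c}{4a}\right),\qquad h_c=L\sqrt{\varepsilon/2}<a . \tag{10}$$

At 0.54 m/s, the largest calibration speed of Ref. [3], the fitted calibration gives $\Delta\lambda\approx0.36$ nm and $h_c\approx0.49$ mm. Then $A/A_0\approx0.59$. This factor should be divided out before a tail exponent is fitted.

For $h_c\ll a$, Eq. (8) gives the distribution of the recorded speeds and its mean:

$$P_U(u)=\frac{4uf(u)}{\langle v\rangle},\qquad\langle u\rangle=\frac{2\langle v^2\rangle}{3\langle v\rangle}. \tag{11}$$

These replace Eqs. (13) and (14) of Ref. [3]. That derivation omits the higher collision rate of fast particles, and it takes the polar angle $\varphi$ to be uniform, whereas its density among impacts is proportional to $\cos^2\varphi$. For a Maxwellian, $\langle u\rangle/\langle v\rangle$ is $\pi/4$ rather than $1/2$.

### B. Overlapping Impacts

We now return to Eqs. (5)–(7), with any number of particles that all start at $h_i<0$. Appendix A shows that, apart from a set of initial conditions of measure zero, the set $S$ changes by one particle at a time and finitely often in any finite time. The changes are visible as jumps of $\ddot\varepsilon$. They divide the record into arcs on which $S$ is fixed.

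Consider the energy of the fiber together with the particles that currently touch it,

$$E=W(\varepsilon)+\sum_{i\in S}\tfrac12mu_i^2 . \tag{12}$$

It is constant on each arc. Since $W$ and all velocities are continuous, a change of $S$ gives

$$\Delta E=\begin{cases}+\tfrac12mu_i^2&\text{if particle } i \text{ makes contact,}\\[2pt]-\tfrac12mu_i^2&\text{if particle } i \text{ is released.}\end{cases} \tag{13}$$

The velocity here is the particle's own, not its velocity relative to the moving fiber. The positions, normals and number of the other contacts do not appear.

The grating measures only the first term of Eq. (12), but the second can be recovered. Fix an arc and extend the solution of Eq. (7) to all times with $S$ held fixed, ignoring the inequalities (6). This auxiliary solution conserves $E$. It is bounded because $\Gamma_S^{-1}$ is positive definite, and it is real analytic because Eq. (7) is polynomial. Its strain $\tilde\varepsilon(t)$ is thus the unique analytic continuation of the recorded arc, and so is determined by the record alone.

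Along the auxiliary solution, Eq. (7) gives the virial identity

$$\frac{d}{dt}\big(m\,h_S\cdot\dot h_S\big)=m|\dot h_S|^2-2L\tilde\varepsilon\,(T+Y\tilde\varepsilon)=2\big[E-W(\tilde\varepsilon)-\tilde\varepsilon\,W'(\tilde\varepsilon)\big].$$

The left side is the derivative of a bounded function, so its time average vanishes. Hence

$$E=\lim_{t\to\infty}\frac Lt\int_0^t\left(2T\tilde\varepsilon+\tfrac32Y\tilde\varepsilon^2\right)dt' . \tag{14}$$

The unknown matrix $\Gamma_S$ has dropped out. For one contact, $E$ equals $W$ at the peak of the pulse, and we recover Eq. (3). For $Y=0$ and $k$ contacts, the normal modes give

$$W(t)=\sum_{j=1}^kE_j\sin^2(\omega_jt+\alpha_j), \tag{15}$$

and $E=\sum_jE_j$ is twice the constant term of this trigonometric sum.

Equations (13) and (14) supply a speed for every contact. Some of these are repeated contacts, whose speeds have already been altered by the fiber. We remove them with the following rule:

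> *Discard each upward jump of $E$ whose size equals that of an earlier downward jump.*

A released particle keeps its velocity until it touches the fiber again, so the rule discards every repeated contact.

It remains to check that first contacts are kept. Until particle $i$ first touches the fiber, the others move as if it were absent. The earlier release speeds therefore belong to a countable set that does not depend on the initial values of $h_i$ and $u_i$. By Fubini's theorem, $|u_i|$ lies in this set, or vanishes, only for a null set of initial conditions. Otherwise the first contact is kept, and it occurs at the particle's original velocity. This proves the main result.

**Result 2.** *Consider any finite number of particles with distinct positions $x_i$ and arbitrary normals $\mathbf e_i$, obeying Eqs. (5)–(7) and starting out of contact. For almost all initial depths and velocities, the record $\varepsilon(t)$ determines the time of first contact and the incoming normal speed $|u_i|$ of every particle that touches the fiber. Only $m$ and the function $W$ need to be known.*

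The result holds with probability one whenever the initial depths and velocities have a joint density, even if they are correlated or anisotropic.

The exceptional set is not empty. Let two particles arrive simultaneously at $x$ and $L-x$ with orthogonal normals. They produce the same record as one particle at $x$ with speed $\sqrt{u_1^2+u_2^2}$.

### C. Velocity Distribution at Arbitrary Load

We now let the fiber be exposed to a steady isotropic stream. The initial pairs $(h,u)$ form a Poisson process on $h<0$ with intensity $nA_0f(u)\,dh\,du$, and the positions and normals are uniformly distributed. We assume that $f$ is bounded and $\langle v^3\rangle$ is finite. Appendix B shows that only finitely many particles matter up to any time $t$, so Result 2 applies.

Choose $v>0$, a bandwidth $b<v$, and a Lipschitz kernel $K$ supported in $[-1,1]$ with unit integral. Summing over the first contacts up to time $t$, define

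$$\widehat{nP_V}(v)=\frac1{A_0t}\sum_i\frac{\psi(|u_i|)}{|u_i|},\qquad\psi(u)=2\frac{d}{du}\left[\frac ub\,K\!\left(\frac{u-v}{b}\right)\right]. \tag{16}$$

First replace the sum by one over the particles that would have hit a rigid fiber. Their speeds form a Poisson process with intensity $nA_0t\,uf(u)$ on $u>0$. Campbell's formulas [13], an integration by parts and Eq. (4) give

$$\text{mean}=n\int_0^\infty\psi f\,du=n\int\frac1bK\!\left(\frac{u-v}b\right)P_V(u)\,du, \tag{17}$$

$$\text{variance}=\frac n{A_0t}\int_0^\infty\frac{\psi^2f}{u}\,du\simeq\frac{4nvf(v)}{A_0t\,b^3}\int K'^2 , \tag{18}$$

where the last form holds for small $b$.

The real fiber advances or delays first contacts, but does not change their speeds. The two sums therefore differ only by a boundary term. By Appendix B, this term contributes $O(t^{-1/2}b^{-1})$, which is smaller than the standard deviation $O(t^{-1/2}b^{-3/2})$.

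Suppose that $P_V$ has Hölder smoothness $\beta>0$ near $v$. If the moments of $K$ of orders $1\le j<\beta$ vanish, the bias in Eq. (17) is $O(b^\beta)$. Balancing it against Eq. (18) gives the first part of the next result. The second part is proved in Appendix B.

**Result 3.** *At every load, the choice $b\propto t^{-1/(2\beta+3)}$ gives*

$$\widehat{nP_V}(v)-nP_V(v)=O\big(t^{-\beta/(2\beta+3)}\big)\quad\text{in probability.} \tag{19}$$

*No estimator based on the strain record converges faster uniformly over distributions of this smoothness.*

To leading order, overlap thus costs no statistical accuracy. As an example, take the 10 214 events of Ref. [3] with exactly known speeds, a Maxwellian of component variance $\sigma^2$, the kernel $K(z)=\frac34(1-z^2)$, and $b=0.4\sigma$. At the maximum of $P_V$, the leading terms of Eqs. (17) and (18) give a bias of about 3% and a standard deviation of about 5%. Counting statistics do not prevent a full inversion at this sample size.

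## IV. DISCUSSION

Results 2 and 3 show that overlap does not generically destroy the velocity information in the signal. A high load is compatible with small deflections. For a typical deflection $h$, Eq. (1) gives $\Lambda\sim nA_0h$, which grows with the fiber length at fixed $h$.

The practical cost of overlap lies in the resolution of the interrogator, because Eq. (14) extrapolates a short arc. For $Y=0$, Appendix C shows that $4k+1$ samples suffice for an arc with $k$ contacts and bounds the effect of noise. It also shows that the rule for repeated contacts tolerates small errors. The noise bound grows rapidly with $k$, so we expect only a few simultaneous contacts to be resolvable in practice. We do not claim that the interrogator of Ref. [3] is sufficient for this.

The model omits friction, gravity, and the inertia and bending stiffness of the fiber. These effects need not be small. From its dimensions, we estimate that the fiber of Ref. [3] has about one sixth of the mass of a particle. Results 2 and 3 also neglect collisions between particles within the deflection range of the fiber, and so do not extend to jammed states. In a dense system, $n$ and $f$ describe the particles approaching the fiber. Identifying $f$ with the bulk distribution requires the usual assumption of molecular chaos.

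Result 1 needs only crossing counts and the existing calibration, so it can be tested with present equipment in a dilute isotropic gas. Reference [3] reports $\langle u\rangle/\langle v\rangle=0.581$, below the minimum of $2/3$ allowed by Eq. (11). However, its two averages come from runs at 40 Hz and 50 Hz in an anisotropic system with appreciable deflections, so this ratio is not a test of Eq. (11).

## V. CONCLUSION

We have turned the FBG analysis of granular velocities into an exact inversion within its mechanical model. For isolated impacts, the crossing rate of the strain gives the speed distribution at finite deflection. For overlapping impacts at small deflection, each arc of the record fixes the contact energy, the jumps of that energy give particle speeds, and matching contacts with releases isolates the incoming particles. A single grating then determines the speed distribution at any load, at the optimal statistical rate.

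## DATA AVAILABILITY

No experiments or simulations were performed. The numerical values are evaluations of the formulas above, mostly with parameters from Ref. [3].

## Appendix A: Changes of the Contact Set

Consider $N$ particles. For two solutions of Eq. (6), complementarity gives $(p-p')\cdot(s-s')\le0$, and hence

$$(p-p')\cdot\Gamma(p-p')\le(p-p')\cdot(h-h').$$

Thus $p$ is Lipschitz in $h$, and the force $-(T+Y\varepsilon)p$ is locally Lipschitz. The total energy bounds the velocities, so the motion is unique, exists for all times, and defines a locally Lipschitz flow on $\mathbb R^{2N}$.

Each set $S$ corresponds to a cone in $h$-space, on which the forms

$$p_i=(\Gamma_S^{-1}h_S)_i\quad(i\in S),\qquad s_j=\Gamma_{jS}\Gamma_S^{-1}h_S-h_j\quad(j\notin S)$$

are nonnegative. These $N$ linear forms are independent. Let $Z$ be the set of states at which, for some $S$, two of the forms vanish, or one vanishes together with its time derivative. Then $Z$ is a finite union of subspaces of dimension $2N-2$.

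The initial conditions that ever reach $Z$ lie in a locally Lipschitz image of $\mathbb R\times Z$. This set has dimension $2N-1$, so its image has measure zero. Every other trajectory meets one face of a cone at a time and crosses it transversally. Its crossing times form a closed set of isolated points, and so are finite in number on bounded intervals.

Completing the square in Eq. (7) gives

$$\varepsilon_{S\cup\{j\}}=\varepsilon_S+\frac{s_j^2}{2L\gamma},\qquad\gamma=\Gamma_{jj}-\Gamma_{jS}\Gamma_S^{-1}\Gamma_{Sj}>0 .$$

Since $h(t)$ is twice continuously differentiable, $\ddot\varepsilon$ jumps by $\pm\dot s_j^2/(L\gamma)\ne0$ at each crossing. The ends of the arcs can therefore be read from the record.

## Appendix B: Boundary Term and Optimality

*Existence of the motion.* Write $u_+=\max(u,0)$. Let $B_D$ be the almost surely finite set of particles whose initial data satisfy $h+tu_+\ge-D$, and evolve only these. The Cauchy-Schwarz inequality, $G(x,x)\le L/4$, $W\ge TL\varepsilon$ and energy conservation give

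$$|\mathbf y(x)|^2\le G(x,x)\int|\mathbf y'|^2dx\le\frac{L^2\varepsilon}{2}\le\frac1{\omega_0^2}\sum_{i\in B_D}u_i(0)^2 . \tag{B1}$$

If the right side is below $D^2$, no other particle can touch the fiber before time $t$, and we have a solution of the full problem. By Markov's inequality, this condition fails with probability at most

$$\frac{nA_0\big(D\langle u^2\rangle_f+t\langle u_+^3\rangle_f\big)}{\omega_0^2D^2}, \tag{B2}$$

where the averages are taken with $f$. Letting $D\to\infty$ defines the motion almost surely. Equation (B2) also shows that the largest deflection up to time $t$ is $O(\sqrt t)$ in probability.

*Boundary term.* Suppose that the deflection stays below $D$. Then every particle with $h+tu_+>D$ has touched the fiber by time $t$, and no particle with $h+tu_+<-D$ has. The real and rigid fibers can thus disagree only on particles with $|h+tu_+|\le D$. The expected total absolute contribution of these particles to Eq. (16) is at most

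$$\frac{4nD}{t}\int_0^\infty\frac{|\psi|f}{u}\,du=O\!\left(\frac D{tb}\right),$$

because $\psi=O(b^{-2})$ on an interval of length $2b$. Taking $D=O(\sqrt t)$ gives the estimate used in Sec. III C.

*Optimality.* We use Le Cam's two-point method [14], at fixed $n$. Let $f_0$ be a Maxwellian in the interior of the smoothness class, and set

$$f_1(u)=f_0(u)+c\,b^{\beta+1}\chi\!\left(\frac{|u|-v}{b}\right),\qquad b=t^{-1/(2\beta+3)}.$$

Here $\chi$ is smooth, odd and supported in $[-1,1]$, with $\chi'(0)\neq0$. For small $c$ and large $t$, Eq. (4) turns $f_1$ into a normalized, nonnegative speed distribution in the class. The two speed distributions differ at $v$ by $2vc\,|\chi'(0)|\,b^\beta$.

Take $D$ proportional to $t$. By Eq. (B2), under both hypotheses the record is the same function of the particles in $B_D$, with probability tending to one. The Kullback-Leibler divergence between the two Poisson laws of $B_D$ is at most

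$$nA_0\int(D+tu_+)\frac{(f_1-f_0)^2}{f_0}\,du=O(c^2t\,b^{2\beta+3})=O(c^2).$$

For small $c$ and large $t$, Pinsker's inequality puts the laws of the two records within total variation distance $1/2$. Under one of the two hypotheses, any estimator then errs by at least half the separation, with probability at least $1/4$.

## Appendix C: Sensitivity to Noise

Throughout this appendix we assume that the ends of the arcs have been located.

*Energy of an arc.* Let $Y=0$. The eigenvalues of $\Gamma_S$ are bounded by its trace, which is at most $kL/4$. The frequencies in Eq. (15) therefore satisfy $\omega_j\ge\omega_0/\sqrt k$.

Take a fit of the form (15), with at most $k$ modes and energy $E'$. Suppose that it differs from the true $W$ by at most $\delta$ at $4k+1$ times with spacing $\Delta$. Suppose also that the frequencies of both sums lie in $[\omega_0/\sqrt k,\ \pi/(2\Delta)]$. As in Prony's method, consider the filter

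$$z(t)\mapsto\frac{z(t+\Delta)-2\cos(2\omega\Delta)\,z(t)+z(t-\Delta)}{4\sin^2(\omega\Delta)} .$$

It preserves constants, annihilates oscillations of frequency $2\omega$, and amplifies errors by at most $\sin^{-2}(\omega\Delta)$. Apply it to the difference of the two sums, once for each of the at most $2k$ frequencies. Only the constant $(E-E')/2$ remains, so

$$|E-E'|\le\frac{2\delta}{\sin^{4k}\!\big(\omega_0\Delta/\sqrt k\big)} . \tag{C1}$$

The bound needs neither prior knowledge of the frequencies nor any separation between them.

*Repeated contacts.* Suppose that all contact and release speeds are known to within $\eta$, and that speeds above $u_*>0$ are of interest. Restrict attention to records with deflection at most $D$ and at most $M$ releases. Discard a contact if a release within the preceding time $2D/u_*$ has a measured speed within $2\eta$ of its own.

A particle travels at most $2D$ between two contacts. Every repeated contact with $|u|\ge u_*$ is therefore discarded.

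A first contact is wrongly discarded only if two conditions hold for one of the first $M$ releases of the system without that particle:

1. The true speed lies within $4\eta$ of the release speed. This confines $u$ to a set of length at most $16\eta$.
2. The free path of the particle meets $[-D,D]$ in the time window after the release. This confines the initial $h$ to an interval of length $2D(1+|u|/u_*)$.

The Mecke formula for Poisson processes [13] then bounds the expected number of wrongly discarded first contacts, counted on such records, by

$$32\,\eta\,nA_0DM\,\sup_{u>0}\,(1+u/u_*)f(u). \tag{C2}$$

The supremum is finite because $f$ is bounded and decreasing on $u>0$. The loss thus vanishes linearly with the measurement error.
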